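\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{A generation-based renormalization group for quantum dots with Coulomb interactions: guaranteed accuracy in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a renormalization-group method for the ground-state energy of a two-dimensional quantum dot with $N$ sites, an arbitrary disorder realization and unscreened Coulomb interactions. For any $1\le\delta\le\sqrt N$ it gives the total energy within $\delta$, for all electron numbers at once, in $\exp[(N/\delta)\,{\rm polylog}\,N]$ operations. Neither a gap nor weak coupling is assumed. The result is applied to the averaged addition spectrum.
\end{abstract}

\section{Introduction}

At low temperatures the properties of a quantum dot (QD) are shaped by disorder and by the Coulomb repulsion, and usually neither of them is small \cite{alhassid}. Exact diagonalization gives the ground-state (GS) energy at a cost exponential in the number $N$ of sites. Larger dots call for a truncation of the Hilbert space, as in the density-matrix renormalization group (DMRG) \cite{white} and its particle-hole version \cite{dukelsky}.

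Weiss and Berkovits \cite{wb} improved the latter by giving priority to states with few particle-hole generations. They obtained accurate energies on $4\times6$ lattices, in particular for Coulomb interactions, and argued that larger dots are within reach. Their evidence is numerical. It does not bound the error, and it leaves open how the number $p$ of kept states must grow with $N$.

Methods with a proven error bound do not settle this question. For short-range interactions one can cut the lattice into patches \cite{bbt}. An error $\delta$ then costs $\exp[O(N^2/\delta^2)]$, which at $\delta=\sqrt N$ is no better than exact diagonalization. Schemes that allow all sites to interact \cite{gk,bh}, including a very recent one for general local Hamiltonians \cite{equilibrium}, aim at a fixed fraction of the total interaction strength. For a Coulomb dot this strength is of order $N^{3/2}$. Recent polynomial-time fermionic algorithms \cite{yang,rayudu} use special symmetries and attractive interactions.

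A different approach is to bound the entanglement. Chebyshev filters lead to area laws and algorithms for gapped chains \cite{aklv}, to a rigorous renormalization group for chains with few low-lying states \cite{alvv}, and to bounds for thermal states \cite{kaa}. The long-range results of Refs.~\cite{ks,kk} require a gap, together with fast decay or a Kac normalization. The Coulomb \emph{operator} can be compressed by multipole methods \cite{fmm,lintong}, but this does not bound the number of states that must be kept.

In the following we prove that $\ln p=(N/\delta)\,{\rm polylog}\,N$ suffices for the model of Ref.~\cite{wb}, and we show how to find these states. As far as we know, this is the first subexponential algorithm that reaches an error of order $\sqrt N$ or less for a Coulomb dot at arbitrary coupling. We keep the idea of truncating by generations, but we use real-space blocks and count the processes that cross a boundary. From Ref.~\cite{aklv} we take the Chebyshev filter and the choice of the least-used among several cuts. From Ref.~\cite{alvv} we take the merging of blocks with random seeds. The main new ingredient, which handles the non-summable interaction, is given in Section~\ref{sec:long}.

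\section{Model}

Spinless electrons occupy an $L\times L$ lattice, with $N=L^2$ and $L$ a power of two. The Hamiltonian is
\begin{align}
H&=\sum_x\epsilon_x n_x-t\sum_{\langle x,y\rangle}(a_x^\dagger a_y+{\rm H.c.})+U,\nonumber\\
U&=V\sum_{\langle x,y\rangle}n_xn_y+\frac12\sum_{x\ne y}\frac{V_c}{|x-y|}\,n_xn_y ,
\end{align}
where $n_x=a_x^\dagger a_x$. We choose units in which $|t|,|V|,|V_c|\le1$. The on-site energies are arbitrary numbers with $|\epsilon_x|\le N$. The lowest energy with $n_e$ electrons is $E_{GS}(n_e)$.

The letters $C,c$ denote absolute constants, and $\tO(\cdot)$ hides a fixed power of $\ln N$. We may assume that $N$ is large. Costs are counted in exact arithmetic operations, and random unit vectors may be drawn.

\subsection{Multipole form}

We use the decomposition of the fast multipole method \cite{fmm}. Two distinct dyadic boxes $B,B'$ of side $\rho$ are \emph{partners} if their parents touch or coincide, and if either $\rho=1$ or $B$ and $B'$ do not touch. Each box has $O(1)$ partners, and $B\cup B'$ fits in a square of side $4\rho$. Every pair of distinct sites is split between exactly one pair of partners.

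For $\rho=1$ we keep the coupling as it is. For $\rho\ge2$ we rescale the four coordinates of $(x,y)\in B\times B'$ to $[-1,1]$. On a fixed complex neighborhood of $[-1,1]^4$ the squared distance has real part at least $c\rho^2$. The Chebyshev coefficients of $1/|x-y|$ are therefore at most $C/\rho$ and decay exponentially. Truncation at degree $D=O(\ln N)$ in each coordinate changes every coupling by at most $N^{-3}$, and thus every energy by at most $1/N$.

From now on $U$ denotes this truncated interaction. Using $4QQ'=(Q+Q')^2-(Q-Q')^2$ we write it as
\begin{equation}\label{squares}
U=\sum_\sigma\pm Q_\sigma^2,\qquad Q_\sigma=\sum_x q_\sigma(x)\,n_x ,
\end{equation}
with $O(D^4)$ terms for each pair of partners. The function $q_\sigma$ vanishes outside $B\cup B'$. On each of the two boxes it is a polynomial of degree at most $D$ in each coordinate. It obeys $|q_\sigma|\le C\rho^{-1/2}$, and it changes by at most $CD^2\rho^{-3/2}$ along a bond inside a box.

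\subsection{Labels}

Let $X$ be a square of side at most $\ell$. Its \emph{labels} are its electron number and the moments
\[
\sum_{x\in B\cap X}x_1^{k_1}x_2^{k_2}\,n_x\qquad(0\le k_1,k_2\le D)
\]
of every dyadic box $B$ such that $B$ meets $X$, and $B$ or one of its partners is not contained in $X$. There are $O(\ell/\rho+1)$ such boxes of side $\rho$, and each moment is an integer with $\tO(1)$ digits. Hence the labels take only $\exp\tO(\ell)$ joint values.

A subspace of the Fock space of $X$ is \emph{admissible} if it is invariant under all the labels. Its projector conserves the electron number, so projectors of disjoint squares commute. Note that if $X\subset X'$, then the part inside $X$ of a label of $X'$ is a label of $X$, or zero.

\section{Ground-State Energy Calculation}

\noindent{\bf Theorem.} {\it Let $1\le\delta\le\sqrt N$. There is a randomized procedure which keeps $\exp\tO(N/\delta)$ states per block, uses $\exp\tO(N/\delta)$ operations, and returns numbers $E'(n_e)\ge E_{GS}(n_e)$ for $n_e=0,\dots,N$. With probability at least $1-1/N$,
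\[
E'(n_e)-E_{GS}(n_e)\le\delta\qquad\text{for all }n_e .
\]
The probability refers only to the random choices of the procedure. The statement holds for every disorder realization.}

\medskip

The procedure repeats a single step. Let $Y$ be a dyadic block of side $\ell$, let $s\le\ell/4$, and put $K=\ell s$. The $s$ outermost rings of sites of $Y$ form its \emph{collar}, and the remaining square $X$ is its \emph{core}.

Suppose that some disjoint squares, each inside $X$ or outside $Y$, have already been restricted to admissible subspaces. The collar is unrestricted. Call the resulting space $\mathcal H$, and its core factor $\mathcal C$. By the last remark of the previous section, $\mathcal C$ is admissible for $X$. Operators are understood to be projected onto $\mathcal H$. For every restricted square we store the projected matrices of $a_x$, $a_x^\dagger a_y$ and $n_xn_y$.

\medskip
\noindent{\bf Proposition.} {\it There are constants $c_0\ge1$ and $c_1$ with the following property. Let $\ln p=K\ln^{c_0}N$, $s\ge c_1\ln^2N$ and $\dim\mathcal C\le p^5$. In $\exp\tO(K)$ operations one can construct a random admissible subspace $\mathcal C'\subset\mathcal C$ with $\dim\mathcal C'\le p$, without reference to $n_e$. For each $n_e$ that occurs in $\mathcal H$, with probability at least $1-N^{-3}$, replacing $\mathcal C$ by $\mathcal C'$ raises the lowest energy with $n_e$ electrons by at most $\tO(\ell/s)$.}

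\medskip

The Proposition is proved in Sections~\ref{sec:long} and \ref{sec:gen}. We first deduce the Theorem.

Let $K$ be the smallest power of four above $(N/\delta)\ln^{c_2}N$, with a constant $c_2$ to be fixed below. If $K>N/16$, exact diagonalization has the claimed cost. Otherwise we take
\[
\ell=2\sqrt K,\ 4\sqrt K,\ \dots,\ L,\qquad s=K/\ell ,
\]
in this order, and apply the Proposition to each dyadic block of side $\ell$, with fresh randomness. We have $s\le\ell/4$. Since $\delta\le L$, we also have $s\ge K/L\ge c_1\ln^2N$ once $c_2\ge3$.

The collars become thinner as the blocks grow. The cores of the four sub-blocks of $Y$ therefore lie inside the core of $Y$, and the collar of $Y$ is still unrestricted. At the first level $\dim\mathcal C\le2^{4K}$. At later levels $\mathcal C$ consists of four kept spaces and at most $16K$ further sites, so that $\dim\mathcal C\le p^42^{16K}\le p^5$.

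At the end we are left with a space of dimension at most $p\,2^{4K}$. In each number sector we compute the lowest eigenvalue from above, to accuracy $1/N$, and add $1/N$ for the multipole error. By the variational principle the result $E'(n_e)$ is at least $E_{GS}(n_e)$.

Each level raises the energy by at most
\[
\frac N{\ell^2}\,\tO(\ell/s)=\tO(N/K),
\]
and there are fewer than $\log_2N$ levels. For a large enough $c_2$ the total error is below $\delta$. There are at most $N/3$ blocks and $N+1$ sectors, so the probability of any failure is below $1/N$. This proves the Theorem.

\section{Long-range interactions}\label{sec:long}

Fix $Y$ and $n_e$, and let $E$ be the lowest energy in this sector of $\mathcal H$. Norms and operator inequalities refer to this sector.

Number the rings of the collar $1,\dots,s$ from the outside in. Adding the exterior of $Y$ to ring $1$ and the core to ring $s$ gives $s$ \emph{layers}. The layer of site $x$ is denoted by $j(x)$. Cut $j$ separates the outer layers $1,\dots,j$ from the inner layers $j+1,\dots,s$. It is crossed by at most $4\ell$ bonds, all within the collar.

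The difficulty is that $U$ couples all the layers. We will transfer this coupling to auxiliary registers, in such a way that a register which spans many layers is rarely active.

\subsection{Reduction to attractive terms}

For a function $f$ on the lattice let $\|\nabla f\|^2=\sum_{\langle x,y\rangle}|f(x)-f(y)|^2$.

\medskip
\noindent{\bf Lemma 1.} {\it One can write
\begin{equation}\label{attr}
U=\sum_{j=1}^sU_j-\kappa\sum_\tau R_\tau^2,\qquad R_\tau=\sum_xf_\tau(x)\,n_x ,
\end{equation}
where $1\le\kappa=\tO(1)$ and $U_j$ is a quadratic polynomial in the occupations of layer $j$. Each $f_\tau$ is supported in $w_\tau$ consecutive layers, and the width $w_\tau\ge2$ is a power of two. Moreover:

(a) $R_\tau$ leaves $\mathcal H$ invariant, and its part inside $X$ is a linear combination of labels of $X$.

(b) Each site lies in the support of $\tO(1)$ of the $f_\tau$, and $\sum_\tau|f_\tau(x)|\le1/20$.

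(c) For every $w$, $\ \sum_{\tau:\,w_\tau=w}\bigl(1+\|\nabla f_\tau\|^2\bigr)=\tO(K/w^2)$.}

\medskip
\noindent{\it Proof.} A term of Eq.~(\ref{squares}) for which $B\cup B'$ lies in one layer is put in the corresponding $U_j$. Any other term of scale $\rho$ is supported in an interval of $m$ layers, where $m$ is a power of two and $2\le m\le2\min(4\rho,s)$. Empty layers are added if necessary.

If the term is $-Q^2$, we take $f=q$, with width $m$. If it is $+Q^2$, we split $Q=\sum_jQ_j$ by layers and use Parseval's identity for the Haar basis:
\begin{equation}
Q^2=m\sum_jQ_j^2-\sum_I\frac m{|I|}\Bigl(\sum_jh_I(j)\,Q_j\Bigr)^2 .
\end{equation}
Here $I$ runs over the dyadic subintervals of length at least two. The function $h_I$ equals $+1$ and $-1$ on the two halves of $I$, and zero elsewhere. The first sum goes into the $U_j$. The second gives functions $f=\sqrt{m/w}\;h_I(j(x))\,q(x)$ of width $w=|I|$.

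In both cases one term yields at most $m/w$ functions of width $w$, and
\[
|f|\le C\sqrt{m/(w\rho)}\le C .
\]
Such a function jumps only at the boundaries of $B$ and $B'$ and at three cuts, that is, on $O(\rho)$ bonds. On the other $O(\rho^2)$ bonds it changes by at most $CD^2\sqrt{m/w}\,\rho^{-3/2}$. Thus $1+\|\nabla f\|^2\le CD^4m/w$, and the term contributes at most $CD^4m^2/w^2$ to the sum in (c).

Partners that meet two layers lie within distance $4\rho$ of the collar. Their number is $O\bigl((\ell/\rho+1)(s/\rho+1)\bigr)$, and
\[
(\ell/\rho+1)(s/\rho+1)\min(\rho,s)^2\le4\ell s .
\]
Summing over the $O(\ln N)$ scales gives (c). A site belongs to $O(D^4\ln^2N)$ supports, so dividing all the functions by a suitable $\sqrt\kappa=\tO(1)$ gives (b).

Finally, $X$ and each restricted square lie within a single layer. Such a square does not contain $B\cup B'$, and $h_I(j(x))$ is constant on it. The part of $R_\tau$ inside it is therefore a combination of its labels, which is (a). $\square$

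\medskip

By (c) the number of terms is $n_\tau=\tO(K)\le N^2$.

\subsection{Registers}

Each attractive term is decoupled by its own variable, as in the Hubbard--Stratonovich transformation \cite{hubbard}. We need a finite-dimensional version with bounded couplings.

A register has basis states $|\xi\rangle$, for integers $|\xi|\le\Xi=N^{12}$. We identify them with the functions $e^{i\xi\theta}/\sqrt{2\pi}$ on $(-\pi,\pi)$, and let $P$ be the projector onto their span. With $\beta=\lceil10\ln N\rceil$ define
\[
G=P\theta P,\qquad \Omega=P(\beta^2\sin^2\theta-\beta\cos\theta)P,\qquad h(r)=(\hat\xi-r)^2+\Omega .
\]
Then $\|G\|\le\pi$ and $\|\Omega\|\le2\beta^2$.

\medskip
\noindent{\bf Lemma 2.} {\it For all real $r$, $h(r)\ge0$. For $|r|\le N$ there are vectors $\varphi_r$ such that each of $\bigl|\|\varphi_r\|-1\bigr|$, $\|\varphi_r-e^{irG}\varphi_0\|$ and $\langle\varphi_r|h(r)|\varphi_r\rangle$ is at most $N^{-10}$.}

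\medskip
\noindent{\it Proof.} On periodic functions, before projection, $h(r)=\mathcal D^\dagger\mathcal D$ with $\mathcal D=\partial_\theta-ir+\beta\sin\theta$. This gives the positivity.

Let $u_r=Ze^{ir\theta}(e^{\beta\cos\theta}-e^{-\beta})$, where $Z\le1$ normalizes it. It vanishes at $\pm\pi$ and is thus periodic. Direct differentiation gives $\mathcal Du_r=-Z\beta e^{-\beta}e^{ir\theta}\sin\theta$, so $\|\mathcal Du_r\|^2\le\pi\beta^2N^{-20}$. It follows that $\|(\hat\xi-r)u_r\|\le2\beta$, and hence
\[
\|(1-P)u_r\|\le2\beta/(\Xi-N).
\]
Put $\varphi_r=Pu_r$. The projection does not increase the expectation of $(\hat\xi-r)^2$, and it changes that of the potential by $O(\beta^3/\Xi)$. Also
\[
\partial_r\varphi_r=iG\varphi_r+iP\theta(1-P)u_r .
\]
Integrating over $r$ gives $\|\varphi_r-e^{irG}\varphi_0\|=O(N\beta/\Xi)$. $\square$

\subsection{The extended Hamiltonian}

Attach one register to each $\tau$. Introduce a complex variable $z_\tau$ of width $w_\tau$ for each $\tau$, and a variable $z_j$ of width $1$ for each cut. Let $T_b$ be the hopping term of bond $b$. Put $z_b=z_j$ if $b$ crosses cut $j$, and $z_b=1$ otherwise. We define
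\begin{align}
\chi(z)&=\sum_\tau z_\tau G_\tau R_\tau ,\nonumber\\
H(z)&=\sum_x\epsilon_xn_x+U+\sum_bz_b\,e^{i\chi(z)}T_b\,e^{-i\chi(z)}
+\kappa\sum_\tau\bigl[(\hat\xi_\tau-R_\tau)^2+z_\tau\Omega_\tau\bigr].\label{Hz}
\end{align}
The conjugation is a polaron transformation \cite{lf}. It multiplies $a_x^\dagger a_y$ by
\begin{equation}\label{dress}
\prod_\tau\exp\bigl\{iz_\tau G_\tau[f_\tau(x)-f_\tau(y)]\bigr\}.
\end{equation}
By Lemma 1(a) it commutes with the projection onto $\mathcal H$. The purpose of the construction is the identity
\begin{equation}\label{linear}
U+\kappa\sum_\tau(\hat\xi_\tau-R_\tau)^2=\sum_jU_j+\kappa\sum_\tau(\hat\xi_\tau^2-2\hat\xi_\tau R_\tau).
\end{equation}
At given register values, its right-hand side does not couple different layers.

Let $w_*$ be the largest power of two not exceeding $s/(c_1\ln^2N)$. The registers with $w_\tau>w_*$ are \emph{frozen}, meaning that we set $z_\tau=0$ for them throughout. All other variables are \emph{active}. Let $H_1$ and $\chi_1$ be the values of $H(z)$ and $\chi(z)$ when all active variables equal $1$. Since $(\hat\xi-r)^2\ge0$ and $h(r)\ge0$,
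\begin{equation}\label{lower}
H_1\ge e^{i\chi_1}He^{-i\chi_1}\ge E .
\end{equation}

By Lemma 1(b,c) and the Cauchy--Schwarz inequality, there is $1\le\Lambda=\tO(1)$ such that $v_w=\Lambda K/w^2$ satisfies
\begin{equation}\label{vw}
\kappa\beta^2\,\#\{\tau:w_\tau\ge w\}\le v_w,\qquad
\Bigl\|\nabla\sum_{\tau:\,w_\tau\ge w}c_\tau f_\tau\Bigr\|^2\le v_w
\end{equation}
for all $w$ and all real $|c_\tau|\le e\pi$.

We also need a version of Bloch's twist argument \cite{bohm}. For real $c_\tau$ let $\alpha=\sum c_\tau f_\tau$, $A=\sum c_\tau R_\tau$ and $J=i[A,H]$. Expanding the phase of each bond gives
\begin{equation}\label{twist}
e^{i\lambda A}He^{-i\lambda A}=H+\lambda J+O(|\lambda|^2\|\nabla\alpha\|^2)
\end{equation}
in operator norm. This holds for all real $\lambda$. It also holds for complex $\lambda$ if $|\lambda||\alpha(x)-\alpha(y)|\le1$ on every bond. For real $\lambda$ the left-hand side is at least $E$. Optimizing over $\lambda$, we find in every normalized state
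\begin{equation}\label{current}
|\langle J\rangle|\le C\,\|\nabla\alpha\|\,\langle H-E\rangle^{1/2}.
\end{equation}

\medskip
\noindent{\bf Lemma 3.} {\it The lowest eigenvalue of $H_1$ is at most $E+\Delta/2$, where $\Delta=Cv_{w_*}=\tO(\ell/s)$.}

\medskip
\noindent{\it Proof.} Let $\psi$ be a GS in $\mathcal H$, and let $\Pi_r$ project on the joint eigenvalues $r=(r_\tau)$ of the $R_\tau$. Consider
\[
\Psi=\sum_r\Pi_r\psi\otimes\bigotimes_\tau\varphi_{r_\tau}.
\]
By Lemma 2 the active registers contribute $o(1)$ to its energy in total. Each frozen register contributes at most $3\kappa\beta^2$, so together they contribute at most $3v_{w_*}$.

It remains to evaluate $e^{i\chi_1}He^{-i\chi_1}$, whose norm is $O(N^2)$. Up to $N^{-7}$ in norm, $\Psi$ equals $e^{i(\chi_1+\chi_f)}(\psi\otimes\bigotimes\varphi_0)$, where $\chi_f$ is the sum of $G_\tau R_\tau$ over the frozen registers. We therefore need the expectation of $e^{-i\chi_f}He^{i\chi_f}$ in $\psi\otimes\bigotimes\varphi_0$. In each joint eigenspace of the $G_\tau$ we apply Eqs.~(\ref{vw}) and (\ref{twist}). As $\langle\psi|J|\psi\rangle=0$, the result is at most $E+Cv_{w_*}$. Finally $v_{w_*}\ge1$, so the $o(1)$ terms can be absorbed. $\square$

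\section{Truncation by generations}\label{sec:gen}

\subsection{The filter}

Let $\Gamma=N^{28}$, which is much larger than the norms of all the terms in Eq.~(\ref{Hz}) combined. Let $\mathsf T_d$ be the Chebyshev polynomial of degree $d=\lceil10\sqrt{\Gamma/\Delta}\,\ln p\rceil$, and define
\begin{equation}
F(z)=\mathsf T_d\Bigl(1-\frac2\Gamma\bigl[H(z)-E-\Delta\bigr]\Bigr).
\end{equation}
Its value when all active variables equal $1$ is denoted by $F_1$. On eigenstates of $H_1$ with energy above $E+\Delta$ we have $|F_1|\le1$. On the other hand $\mathsf T_d(1+y)\ge\frac12e^{d\sqrt y}$ for $0\le y\le1$, so Lemma 3 gives
\begin{equation}\label{gain}
\|F_1\|\ge p^{10}/2 .
\end{equation}

Expand $F(z)$ in powers of the active variables. The \emph{generation number of width $w$} of a monomial is its total degree in the variables of width $w$. The next lemma shows that wide processes are needed in few generations only.

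\medskip
\noindent{\bf Lemma 4.} {\it Let $g_w=C(w_*/w)\ln p$, with $C$ large enough. Let $\tilde F$ be the sum of the Taylor coefficients of $F(z)$ whose generation numbers are at most $g_w$ for $w=1,2,4,\dots,w_*$. Then $\|F_1-\tilde F\|\le1$.}

\medskip
\noindent{\it Proof.} Fix $w\le w_*$ and write $v=v_w$. Let the active variables of width at least $w$ satisfy $|z|\le e$, and let those of smaller width equal $1$. We first bound $F(z)$ in this region.

By Lemma 1(b) the exponents in Eq.~(\ref{dress}) add up to at most $e\pi/10<1$ in norm. Equation~(\ref{vw}) then gives
\[
H(z)=e^{i\chi(z)}He^{-i\chi(z)}+\kappa\sum_\tau h_\tau(R_\tau)+O(v).
\]
The remainder contains the terms $\kappa(z_\tau-1)\Omega_\tau$ with $w_\tau\ge w$, including the frozen ones. For $w=1$ it also contains $O(K)$ hopping terms multiplied by $z_j-1$.

Write $\chi(z)=\chi'+i\chi''$, with commuting Hermitian $\chi'$ and $\chi''$. Only widths of at least $w$ enter $\chi''$. In each joint eigenspace of the $G_\tau$, Eq.~(\ref{twist}) gives $e^{-\chi''}He^{\chi''}=H+iJ+O(v)$, and $J$ obeys Eq.~(\ref{current}) with $\|\nabla\alpha\|^2\le v$. We sum over the eigenspaces with the Cauchy--Schwarz inequality and use $\Delta\le Cv$. In any normalized state this yields
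\[
\langle H(z)\rangle-E-\Delta=\mu+\eta,\qquad|\eta|\le C(\sqrt{v\mu}+v),
\]
where
\[
\mu=\bigl\langle e^{i\chi'}(H-E)e^{-i\chi'}\bigr\rangle+\kappa\sum_\tau\langle h_\tau(R_\tau)\rangle\in[0,\Gamma/4].
\]

Let $\sqrt\mu+\zeta$ be the square root of $\mu+\eta$ nearest to $\sqrt\mu$. Then $|\zeta|\le\min(|\eta|/\sqrt\mu,\sqrt{|\eta|})\le C\sqrt v$. Hence $u=(\sqrt\mu+\zeta)/\sqrt\Gamma$ lies within $C\sqrt{v/\Gamma}$ of $[0,1/2]$, and
\[
|\mathsf T_d(1-2u^2)|=|\cos(2d\arcsin u)|\le e^{Cd\sqrt{v/\Gamma}}\le p^{Cw_*/w}.
\]
The theorem of Crouzeix and Palencia \cite{cp} states that the norm of a polynomial of a matrix is at most $1+\sqrt2$ times the largest modulus of that polynomial on the numerical range of the matrix. Therefore
\begin{equation}\label{Fbound}
\|F(z)\|\le3\,p^{Cw_*/w}.
\end{equation}

Now give all active variables of width $w$ a common value $y_w$. We impose the limits on the generation numbers one at a time, from $w=w_*$ down to $w=1$. When the limit for $w$ is imposed, the variables of smaller width are still unexpanded and equal to $1$, so Eq.~(\ref{Fbound}) applies. We use Cauchy's estimate on the circles $|y_{w'}|=e$ for $w\le w'\le w_*$, of which there are at most $\log_2N$. The norms of the coefficients discarded at this stage add up to at most
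\[
3\,p^{Cw_*/w}\,e^{-g_w}\,(1-1/e)^{-\log_2N}\le1/N .
\]
There are at most $\log_2N$ stages. $\square$

\subsection{The operators acting on the core}

We say that $z_j$ \emph{crosses} cut $j$, and that $z_\tau$ crosses it if $f_\tau$ is nonzero on both sides. A variable of width $w$ crosses at most $w$ of the $s-1$ cuts. By averaging, for every monomial kept in $\tilde F$ there is a cut such that the degree in the variables crossing it is at most
\begin{equation}\label{g}
g=\frac1{s-1}\sum_{w\le w_*}w\,g_w\le\frac{Cw_*\ln N}s\ln p\le\frac{C\ln p}{c_1\ln N}.
\end{equation}

Fix such a cut. Call a register inner, outer or shared, according to whether $f_\tau$ is supported on the inner side, on the outer side or on both. Order the fermion modes with the core first and the outer side last. Let $\boldsymbol\xi$ be the list of the values of the shared registers. When the crossing variables vanish, Eqs.~(\ref{Hz}) and (\ref{linear}) give
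\begin{equation}\label{split}
H(z)=\sum_{\boldsymbol\xi}|\boldsymbol\xi\rangle\langle\boldsymbol\xi|\otimes\bigl[H_{\rm in}(\boldsymbol\xi)+H_{\rm out}(\boldsymbol\xi)\bigr].
\end{equation}
Here $H_{\rm in}(\boldsymbol\xi)$ collects all the terms on the inner layers and inner registers, including the inner part of $-2\kappa\xi_\tau R_\tau$ for each shared $\tau$. The operators $H_{\rm in}$ and $H_{\rm out}$ act on different tensor factors and depend on disjoint sets of variables, which we call inner and outer.

Next consider a Taylor coefficient of $H(z)$ of order $k\ge1$ in the crossing variables. It comes either from some $z_\tau\Omega_\tau$ or from hopping terms with the factors (\ref{dress}). It is therefore a sum of products
\[
|\boldsymbol\xi'\rangle\langle\boldsymbol\xi|\otimes O\otimes O' ,
\]
in which $\boldsymbol\xi'$ and $\boldsymbol\xi$ differ in at most $k$ places and $O'$ acts on the outer side. The inner operator $O$ belongs to a fixed list of size $O(N)$. This list consists of the identity and, for each directed bond with an inner endpoint, the inner factor of its hopping term. That factor includes the fermionic sign, the phases of the inner registers, and $z_b$ if the bond crosses an inner cut.

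Now expand the polynomial $F(z)$, and expand each power of the bracket in Eq.~(\ref{split}) by the binomial formula. The coefficient of our monomial becomes a sum of tensor products. In each of them the inner factor is a Taylor coefficient, in the inner variables, of a word
\begin{equation}\label{word}
H_{\rm in}(\boldsymbol\xi^0)^{d_0}\,O_1\,H_{\rm in}(\boldsymbol\xi^1)^{d_1}\cdots O_k\,H_{\rm in}(\boldsymbol\xi^k)^{d_k}.
\end{equation}
Here $k\le g$ and $d_i\le d$, and at most $g$ entries change along the whole sequence $\boldsymbol\xi^0,\dots,\boldsymbol\xi^k$.

We define a list $\mathcal A$ of operators on $\mathcal C$ as follows. Take all cuts, all such words, and all their Taylor coefficients of degree at most $g_1$ in each inner variable. Then take all the matrix elements of these coefficients between basis states of the inner collar sites and inner registers. We have shown that
\begin{equation}\label{AB}
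\tilde F=\sum_{A\in\mathcal A}A\otimes B_A ,
\end{equation}
with operators $B_A$ on everything except the core.

To count $\mathcal A$, note that $\Xi$, $d$, $g$, $g_1$ and $n_\tau$ are all $N^{O(1)}$. There are $N^{O(n_\tau)}$ choices of $\boldsymbol\xi^0$ and $N^{O(g+1)}$ choices for the rest of the word. There are $N^{O(n_\tau+s)}$ Taylor coefficients and $N^{O(n_\tau+K)}$ matrix elements. By Eq.~(\ref{g}),
\begin{equation}\label{count}
\ln|\mathcal A|\le C(g+n_\tau+K)\ln N\le\tfrac12\ln p+\tO(K),
\end{equation}
provided $c_1$ is large enough. The power of $\ln N$ in the last term does not depend on $c_0$.

The list is computed from the stored matrices, by multiplying truncated power series whose coefficients are matrices of size $\exp\tO(K)$. This takes $\exp\tO(K)$ operations. Neither $E$, nor $n_e$, nor the restricted spaces outside $Y$ are needed for it.

\subsection{The kept states}

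Draw a uniformly random unit vector $\omega\in\mathcal C$ and keep
\begin{equation}
\mathcal C'={\rm span}\{\Pi A\Pi'\omega\},
\end{equation}
where $A\in\mathcal A$, and $\Pi,\Pi'$ run over the projectors on the joint eigenspaces of the labels of $X$. This space is admissible. The labels take $\exp\tO(\ell)$ values, so Eq.~(\ref{count}) gives $\dim\mathcal C'\le p$ once $c_0$ is large enough.

It remains to bound the energy. Let $M=\dim\mathcal C\le p^5$, and let $\Pi_{n_e}$ project on $n_e$ electrons. By Eq.~(\ref{gain}) and Lemma 4, some matrix element of $\tilde F\Pi_{n_e}$ between unit vectors $\Phi'$ and $\Phi''$ has modulus at least $p^{10}/4$. Expand $\Phi''$ in an orthonormal basis of $\mathcal C$. One of its $M$ components provides a vector $\omega'$ of the remaining system, with $\|\omega'\|\le1$, such that the linear functional
\[
\omega\mapsto\langle\Phi'|\tilde F\Pi_{n_e}|\omega\otimes\omega'\rangle
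\]
has norm at least $p^{10}/(4M)$.

The squared overlap of $\omega$ with a fixed unit vector is below $1/(MN^3)$ with probability at most $N^{-3}$. Outside this event the vector $\Phi=\tilde F\Pi_{n_e}(\omega\otimes\omega')$ satisfies
\[
\|\Phi\|\ge\frac{p^{10}}{4(MN)^{3/2}}\ge p^2 .
\]
It has $n_e$ electrons. Its component above the energy $E+\Delta$ of $H_1$ has norm at most $2$, because $|F_1|\le1$ there and $\|F_1-\tilde F\|\le1$. Hence
\[
\frac{\langle\Phi|H_1|\Phi\rangle}{\langle\Phi|\Phi\rangle}\le E+\Delta+\frac{4\Gamma}{p^4}\le E+2\Delta .
\]

The electron number of $X$ is a label. By Eq.~(\ref{AB}), $\Phi$ therefore lies in the tensor product of $\mathcal C'$ with the remaining system. By Lemma 1(a) the same is true of $e^{-i\chi_1}\Phi$. By Eq.~(\ref{lower}) the expectation of $H$ in this last state is at most $E+2\Delta$. Since $H$ does not act on the registers, they can now be traced out. The restricted electronic space thus contains a state with $n_e$ electrons and energy at most $E+\tO(\ell/s)$. This completes the proof of the Proposition.

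\section{Addition Spectrum Calculation}

One run gives the energies for all electron numbers, so it also gives information on
\[
\Delta_2(n_e)=E_{GS}(n_e)-2E_{GS}(n_e-1)+E_{GS}(n_e-2).
\]
For $1\le m\le\min(n_e,N-n_e)$ consider the average over a window of peaks in a single sample,
\begin{align}
\bar\Delta_2&=\sum_{|k|<m}\frac{m-|k|}{m^2}\,\Delta_2(n_e+k+1)\nonumber\\
&=\frac{E_{GS}(n_e+m)-2E_{GS}(n_e)+E_{GS}(n_e-m)}{m^2}.
\end{align}
Each of the three energy errors lies in $[0,\delta]$. Replacing $E_{GS}$ by $E'$ thus changes $\bar\Delta_2$ by at most $2\delta/m^2$.

This should be compared with the charging energy, whose scale is $V_c/\sqrt N$. For fixed $V_c>0$ take $\delta=N^\gamma$, with $0<\gamma\le1/2$. The error is then negligible on that scale in every window with $m\gg N^{1/4+\gamma/2}$, at a cost of $\exp\tO(N^{1-\gamma})$. Such a window can be a vanishing fraction of the spectrum. The bound does not resolve individual peaks.

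\section{Discussion}

We have shown that the GS energy of a disordered dot with unscreened Coulomb interactions can be computed within $\delta$ by keeping $\exp\tO(N/\delta)$ states. An error $\sqrt N$, the scale on which the energy is expected to fluctuate between samples, costs $\exp\tO(\sqrt N)$. Up to logarithms in the exponent, this is the cost of a transfer-matrix calculation for a \emph{classical} nearest-neighbor model on the same lattice. The cost is still $2^{o(N)}$ when the error in the total energy is only a sufficiently large power of $\ln N$.

The result can also be expressed through the discrepancy $|E'-E_{GS}|/|E_{GS}|$ used in Ref.~\cite{wb}. Take a fixed filling, bounded disorder and a fixed $V_c>0$. The Coulomb energy is at least $V_cn_e(n_e-1)/(2\sqrt2L)$, while all the other terms are $O(N)$. Hence $E_{GS}$ is at least of order $N^{3/2}$, and $\delta=\sqrt N$ gives a discrepancy $O(1/N)$.

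Long-range interactions are commonly regarded as an obstacle to real-space renormalization. The proof shows why they do not spoil it here. A process that spans $w$ layers crosses up to $w$ cuts, but the total strength of such processes falls as $w^{-2}$. The number of generations required grows only as the square root of this strength. Every width therefore adds the same amount to Eq.~(\ref{g}).

These statements are asymptotic. The powers of $\ln N$ are large, no numerical tests were made, and no practical advantage is claimed for lattices as small as those of Ref.~\cite{wb}. Our bound concerns the real-space procedure above, and does not establish the convergence of the particle-hole method itself. It remains open whether single values of $\Delta_2$, and hence their fluctuations, can be obtained in subexponential time.

\end{document}
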